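\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\<{\langle}
\def\>{\rangle}
\def\E{\mathbb{E}}
\def\Ee{\mathbb{E}_e}
\def\R{\mathbb{R}}
\def\SDP{{\sf SDP}}
\def\Ball{{\sf B}}
\def\sA{{\sf A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\eps{\varepsilon}
\def\de{\,{\rm d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Id}{Id}

\title{The Optimal Radius of Local Algorithms\\ for a Random Semidefinite Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

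\begin{document}
\maketitle

\begin{abstract}
Fan and Montanari showed that local algorithms solve the semidefinite relaxation of minimum bisection on sparse Erd\H{o}s--R\'enyi graphs to within a factor $8/9$. We determine how the accuracy of such algorithms depends on their radius. For every average degree $d$, algorithms of radius $\ell$ attain a fraction $1-C/\ell^2$ of the optimum, with $C$ a universal constant.

This rate is optimal. As $d\to\infty$, for any radius $\ell\le e^{o(d)}$, the best relative error is $(1+o(1))(1-\cos\frac{\pi}{\ell+2})$. Thus radius $\Theta(\eps^{-1/2})$ is necessary and sufficient for accuracy $\eps$ at all degrees. We also compute the limiting value of the relaxation up to an error $e^{-cd}$, from an explicit equation on the Galton--Watson tree. The result for all $d$ allows each vertex to output a vector. The large-degree results hold with scalar outputs as well.
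\end{abstract}

\section{Introduction}

A local algorithm assigns an output to each vertex of a graph after inspecting a ball of fixed radius around it. A semidefinite program (SDP) couples all the vertices through a positivity constraint. On sparse random graphs the two nevertheless perform very similarly, and Fan and Montanari \cite{FM} proposed to explain this by solving the SDP itself with a local algorithm.

Their test case is the standard relaxation of minimum bisection. For the adjacency matrix $A$ of $G_n\sim{\sf G}(n,d/n)$, let
\begin{equation}\label{eq:sdp}
\SDP(A)=\max\Big\{\big\<A-\tfrac dn{\bf 1}{\bf 1}^{\sf T},X\big\>:\ X\succeq0,\ X_{vv}=1\ \forall v\Big\}.
\end{equation}
Their main theorem states that for $d\ge1$, almost surely,
\begin{equation}\label{eq:FM}
2\sqrt d\Big(1-\frac1{d+1}\Big)\le\liminf_{n\to\infty}\frac{\SDP(A)}n\le\limsup_{n\to\infty}\frac{\SDP(A)}n\le2\sqrt d\Big(1-\frac1{2d}\Big),
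\end{equation}
and that local algorithms approach the lower bound as their radius grows. The resulting approximation ratio is $2d^2/(2d^2+d-1)\ge8/9$.

The radius is the number of communication rounds that the algorithm needs. This suggests a quantitative form of their question: \emph{How large must the radius be in order to solve \eqref{eq:sdp} to a prescribed accuracy?} We prove the following.
\begin{description}
\item[Approximation ratio at radius $\ell$.] For every $d>0$, algorithms of radius $\ell$ achieve the ratio $1-C/\ell^2$, where $C$ does not depend on $d$.
\item[Optimality and the sharp constant.] For large $d$, the best relative error at radius $\ell$ is asymptotic to $1-\cos(\pi/(\ell+2))$, up to radii exponentially large in $d$. So the first result is optimal up to the value of $C$.
\item[Typical SDP value.] The two sides of \eqref{eq:FM} differ by order $d^{-1/2}$. We give explicit bounds that differ by $e^{-cd}$.
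\end{description}

\section{Main results}\label{sec:results}

Give each vertex $v$ of a graph $G$ an independent standard Gaussian mark $z_v$. Let $\Ball_\ell(v)$ be the ball of radius $\ell$ rooted at $v$.

\begin{definition}\label{def:local}
A {\bf radius-$\ell$ local algorithm} is a measurable function $F_v=F(G,v,z)\in\R^k$, for some finite $k$, that depends only on the isomorphism class of the marked ball $\Ball_\ell(v)$ and satisfies $\E_z|F_v|^2=1$. It is {\bf scalar} if $k=1$.
\end{definition}

The algorithms of \cite{FM} are the scalar ones. A vector output can be replaced by the scalar output $\<F_v,\gamma\>$ if all vertices share one Gaussian seed $\gamma$.

The matrix $X_{vw}=\E_z\<F_v,F_w\>$ is feasible for \eqref{eq:sdp}. Its value, divided by $n$, converges almost surely to a constant $\cE(F)$, given in \eqref{eq:Q} below. Let $s_\ell(d)$ be the supremum of $\cE(F)$ over radius-$\ell$ local algorithms.

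\subsection{The approximation ratio at radius $\ell$}

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. For every $d>0$, $\SDP(A)/n$ converges almost surely to a constant $s(d)>0$, and for every $\ell\ge1$,
\begin{equation}
\Big(1-\frac C{\ell^2}\Big)s(d)\le s_\ell(d)\le s(d).
\end{equation}
\end{theorem}

The constant $s(d)$ is given by the variational formula \eqref{eq:s}. The next theorem shows that the rate cannot be improved. Write
\[\kappa_\ell=1-\cos\frac\pi{\ell+2}\sim\frac{\pi^2}{2\ell^2}.\]

\begin{theorem}\label{thm:sharp}
For every $\eta>0$ there are $c,d_0>0$ such that, for all $d\ge d_0$ and $1\le\ell\le e^{cd}$,
\begin{equation}
(1-\eta)\kappa_\ell\le1-\frac{s_\ell(d)}{s(d)}\le(1+\eta)\kappa_\ell.
\end{equation}
The same bounds hold if $s_\ell(d)$ is defined using scalar algorithms only.
\end{theorem}

\begin{corollary}
For all $\ell\ge1$ we have $\kappa_\ell\le\sup_{d>0}\big(1-s_\ell(d)/s(d)\big)\le C/\ell^2$. Hence the least radius that gives the ratio $1-\eps$ for every $d$ is $\Theta(\eps^{-1/2})$.
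\end{corollary}

\subsection{An explicit formula for the SDP value}

For $u,u'>0$ let
\[S(u,u')=\sqrt{1+4uu'},\qquad\psi(u,u')=\frac1{S(u,u')}\Big(1-\frac{4u'^2}{(1+S(u,u'))^2}\Big).\]
For large $d$, on any locally finite tree, the equations
\begin{equation}\label{eq:u}
u_v=\min\Big\{\frac2{\sqrt d},\ \Big(\sum_{w\sim v}\psi(u_v,u_w)\Big)^{-1/2}\Big\}
\end{equation}
have a unique positive solution, to which iteration converges geometrically (Lemma \ref{lem:u}). The cap $2/\sqrt d$ is active only at vertices of degree less than $d/2$. On the Poisson$(d)$ Galton--Watson tree with root $o$, define
\[\Phi(d)=\E\sum_{v\sim o}\frac{u_o+u_v}{\sqrt{1+4u_ou_v}}.\]

\begin{theorem}\label{thm:value}
There are $c,d_0>0$ such that $\Phi(d)\le s(d)\le\Phi(d)+e^{-cd}$ for all $d\ge d_0$. For every $\eps>0$, some scalar local algorithm has value at least $\Phi(d)-\eps$.
\end{theorem}

So for scalar algorithms the ratio $1-O(1/d)$ of \cite{FM} improves to $1-e^{-cd}$. Expanding $\psi=1-2uu'-u'^2+O(d^{-2})$ gives $\Phi(d)=2\sqrt d\,(1-\frac5{8d}+o(\frac1d))$. The harmonic-measure lower bound of \cite{FM} is therefore correct to this order.

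\begin{remark}
We leave three points open. We do not know whether scalar outputs suffice in Theorem \ref{thm:main}, or whether $C/\ell^2$ can be replaced there by $\kappa_\ell$. For a fixed large $d$, our lower bound on the error stops at radius $e^{cd}$. No such lower bound holds for every $d$: when $d<1$ the component sizes have exponential tails, and the error is exponentially small in $\ell$. We also note that the algorithms behind Theorems \ref{thm:sharp} and \ref{thm:value} are explicit, whereas those behind Theorem \ref{thm:main} are built from a near-maximizer of \eqref{eq:s}.
\end{remark}

\section{Further related work}

Montanari and Sen \cite{MS} found the SDP value of random regular graphs, and its leading term $2\sqrt d$ for Erd\H{o}s--R\'enyi graphs. Limiting values were then obtained for other regular models \cite{DMOSS,MOP}. Musipatla, O'Donnell, Schramm and Wu \cite{MOSW} treated general signed random lifts, using the strong convergence theorem of Bordenave and Collins \cite{BC}. These models have finitely many local environments. In ${\sf G}(n,d/n)$ the environment is random and the optimal weights may depend on all of it. Removing that dependence at cost $O(\ell^{-2})$ is the main step of this paper. To our knowledge, \cite{FM} gives the best published bounds for \eqref{eq:sdp} at fixed $d$.

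On regular graphs, local SDP solutions come from Gaussian waves \cite{CGHV}; Thompson, Parekh and Marwaha \cite{TPM} study them at finite radius. The sine profile and the rate $\ell^{-2}$ are familiar from sharp forms of the Alon--Boppana bound \cite{Fri}. Lemma \ref{lem:alg} combines this profile with square roots of walk probabilities, a device used in \cite{FM} and, with non-backtracking walks, by Banks and Trevisan \cite{BT}. The variables $u_v$ in \eqref{eq:u} play the role of diagonal Green's function entries, a parametrization that goes back to Aomoto \cite{Aom}.

Our upper bound on the SDP uses entropy in place of the moment method. The idea of adding Gaussian noise to a test vector and applying an entropy inequality comes from the work of Backhausz and Szegedy \cite{BS} on random regular graphs; see also \cite{BBS}. The neighborhood-preserving configuration model is due to Bordenave and Caputo \cite{BCa}, and we use it in the color-refinement form of \cite{SSSS}.

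\section{Notation and a variational problem}\label{sec:notation}

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for the $L^2$ norm of a random vector or the norm of an operator. Constants $C,c$ may change from line to line, and are universal unless stated otherwise.

Under $\E$, $(T,o)$ is a Poisson$(d)$ Galton--Watson tree. Under $\Ee$, $T$ consists of two independent such trees whose roots $i,j$ are joined by an edge. Both expectations include the marks. The Poisson law gives
\begin{equation}\label{eq:mtp}
\E\sum_{v\sim o}h(T,o,v)=d\,\Ee h(T,i,j)=d\,\Ee h(T,j,i).
\end{equation}
A vertex function $f_v$ is a function of the isomorphism class of $(T,v)$. An edge function $g_{vw}$ is a function of the class of $(T,v,w)$, with $v\sim w$. Only the outputs of algorithms will depend on the marks. Local convergence, as in \cite[Section 6.3]{FM}, shows that
\begin{equation}\label{eq:Q}
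\cE(F)=Q(F),\qquad\text{where}\quad Q(f)=d\,\Ee\<f_i,f_j\>-d\,|\E f_o|^2 .
\end{equation}

Let $P_{p,q}$ be the $\Ee$-conditional expectation given the marked trees at $i$ and $j$ up to generations $p$ and $q$. Let $\cF_r$ be generated by the two unmarked trees up to generation $r$, and let $P_r=\Ee[\,\cdot\mid\cF_r]$. We take $\cF_r$ to be trivial for $r\le0$, and allow $r=\infty$.

Let $\cB_k$ be generated by the marked ball $\Ball_k(o)$. For a vertex function with $\E_z|f_o|^2\le1$, put $f_o^0=\E[f_o|\cB_0]$ and $f_o^k=\E[f_o|\cB_k]-\E[f_o|\cB_{k-1}]$. For $k\ge2$ and $v\sim o$, let $D^k_{ov}$ be the conditional expectation of $f_o^k$ given $\cB_{k-1}$ and the branch at $v$. By \eqref{eq:mtp}, for $k\ge2$,
\begin{equation}\label{eq:D}
f_i^k=(P_{k,k-1}-P_{k-1,k-2})f_i,\qquad D^k_{ij}=(P_{k-1,k-1}-P_{k-1,k-2})f_i .
\end{equation}
The branches are independent given $\cB_{k-1}$. So, with $M=\E[|f_o^k|^2|\cB_{k-1}]$ and $M_v=\E[|D^k_{ov}|^2|\cB_{k-1}]$,
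\begin{equation}\label{eq:bessel}
\sum_{v\sim o}M_v\le M,\qquad\E\big[|f_o^k-D^k_{ov}|^2\,\big|\,\cB_{k-1}\big]=M-M_v .
\end{equation}

\begin{definition}
A {\bf state} $y=(m,x)$ consists of a vertex function $m_v$ with values in a separable Hilbert space, a vertex function $x_{vv}\ge0$ and an edge function $x_{vw}\ge0$, all unmarked, such that
\begin{equation}\label{eq:budget}
|m_v|^2+x_{vv}+\sum_{w\sim v}x_{vw}\le1 .
\end{equation}
It has {\bf range} $r$ if $m_v$, $x_{vv}$ and the $x_{vw}$ are determined by $\Ball_r(v)$. Under $\Ee$ we write
\[a=x_{ij},\qquad b=x_{jj}+\sum_{w\sim j,\,w\ne i}x_{jw}.\]
\end{definition}

Informally, $m_v$ is the part of the output at $v$ that is determined by the graph, and $x_{vw}$ is the variance that $v$ draws from marks in the direction of $w$. Define
\begin{equation}\label{eq:s}
\Psi(y)=Q(m)+2d\,\Ee\sqrt{ab},\qquad s=s(d)=\sup_y\Psi(y).
\end{equation}
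We also need the relaxations
\[\Psi_r(y)=Q(m)+2d\,\Ee\sqrt{P_ra\,P_rb},\qquad\sigma_r=\sup_y\Psi_r(y).\]
By concavity they decrease in $r$, and $\Psi_\infty=\Psi$. The state $m=0$, $x_{vv}=1/2$, $x_{vw}=1/(2\deg v)$ shows that $s\ge d/\sqrt{d+1}$. Also $Q(m)\le s$ and $\Ee a\le\min(1,1/d)$ for every state. Hence
\begin{equation}\label{eq:crude}
\min(d,\sqrt d)\le\sqrt2\,s,\qquad s\le\sigma_r\le4s .
\end{equation}

The mixture $(1-\delta)y\oplus\delta y'$ is the state $(\sqrt{1-\delta}\,m\oplus\sqrt\delta\,m',\ (1-\delta)x+\delta x')$. The triple $(Q(m),a,b)$ is affine under mixtures. For finite $r$, let $\cG_r$ be the set of $\cF_r$-measurable edge functions $g=g_{ij}$ that lie between two positive constants, and let $\cG_\infty=\bigcup_r\cG_r$. Put
\[\Lambda_g(y)=Q(m)+d\,\Ee\big[a/g+gb\big].\]

\begin{lemma}\label{lem:minimax}
For $r\le\infty$ we have $\Psi_r=\inf_{g\in\cG_r}\Lambda_g$. If $Y$ is the set of all states, or of all states with a given $m$, then $\sup_Y\Psi_r=\inf_{g\in\cG_r}\sup_Y\Lambda_g$.
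\end{lemma}
\begin{proof}
For the first claim use the AM--GM inequality and $g^2=(P_ra+\eps)/(P_rb+\eps)$; the case $r=\infty$ follows by martingale convergence. The triples $(Q(m),a,b)$ form a bounded convex subset of $\R\times L^2\times L^2$, whose norm closure is weakly compact. The function $\Lambda_g$ is affine and continuous in the triple and convex in $g$. So the minimax theorem \cite{Fan} applies on the closure. Since $\Psi_r$ is norm continuous, taking the closure changes neither side.
\end{proof}

\section{Upper bound: Theorem \ref{thm:main}}\label{sec:upper}

In this section we show that $\limsup_n\SDP(A)/n\le s$ almost surely.

For $g\in\cG_\infty$ define
\[\nu_v=\nu_v^g=\sum_{w\sim v}g_{wv}+\max\Big\{0,\ \max_{w\sim v}\big(1/g_{vw}-g_{wv}\big)\Big\}.\]
Then $0\le\nu_v\le C_g\deg v$. Using \eqref{eq:mtp} and maximizing at each vertex gives
\begin{equation}\label{eq:supx}
\sup_x\Lambda_g(m,x)=Q(m)+\E\,\nu_o(1-|m_o|^2).
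\end{equation}
On every tree, $\diag(\nu)-A\succeq0$ on finitely supported vectors. To see this, root the tree anywhere and sum the inequalities $2f_vf_w\le f_v^2/g_{vw}+g_{vw}f_w^2$, where $w$ is the parent of $v$.

In any graph, define the \emph{types} $\tau_r(v)$ by letting $\tau_0$ be constant and $\tau_{r+1}(v)$ be the multiset $\{\tau_r(w):w\sim v\}$. Thus $\tau_r(v)$ encodes the ball of radius $r$ around $v$ in the universal cover. On a tree, the types $\tau_r(v),\tau_r(w)$ of adjacent vertices determine the first $r$ generations on both sides of the edge, by induction on $r$. Since $\nu_v$ is a function of a type of $v$, it is defined on finite graphs too.

Let $\Pi_r$ be the operator that averages over vertices with the same type $\tau_r$. For $f=(f_v)$ with $f_v\in\R^n$, write $\<f,Bf\>=\sum_{v,w}B_{vw}\<f_v,f_w\>$. Set
\[\Exc_r(g;G)=\frac1n\max\big\{\<f,(A-\diag(\nu))f\>:\ |f_v|\le2\ \forall v,\ \Pi_rf=0\big\}.\]
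This is nonnegative and nonincreasing in $r$.

\begin{theorem}\label{thm:exc}
For every $g\in\cG_\infty$, $\lim_{r\to\infty}\limsup_{n\to\infty}\E\Exc_r(g;G_n)=0$.
\end{theorem}

We first deduce the upper bound from this.

\begin{proof}[Proof of Theorem \ref{thm:main} (upper bound)]
By the martingale argument of \cite[Section 5]{FM}, which applies to every $d>0$, $\SDP(A)-\E\,\SDP(A)=o(n)$ almost surely. So it suffices to bound the expectation.

Consider the $g\in\cG_\infty$ that take rational values and equal $1$ on all but finitely many neighborhoods of some fixed radius. List them as $g_1,g_2,\dots$, repeating each one infinitely often. Choose $r_k$ with $\limsup_n\E\Exc_{r_k}(g_k;G_n)<4^{-k-1}$. By Markov's inequality, there is a deterministic sequence of graphs $G_n$ such that:
\begin{itemize}
\item $G_n$ converges locally to $T$, and the third moment of its degrees is bounded;
\item its SDP value divided by $n$ tends to $s^*:=\limsup_n\E\,\SDP(A)/n$;
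\item $\limsup_n\Exc_{r_k}(g_k;G_n)\le2^{-k}$ for every $k$.
\end{itemize}

Let $f=(f_v)$ be optimal unit vectors for $G_n$. The vector $(\Pi_rf)_v$ depends only on $\tau_r(v)$. Pass to a subsequence along which all inner products between these vectors converge, for all depths and types. The limits form the Gram matrix of vertex functions $m^{(r)}$ of range $r$, with $|m^{(r)}|\le1$. The type frequencies converge in $\ell^1$, so $(m_o^{(r)})_r$ is a martingale. Let $m$ be its limit.

Fix $g$ in the list and a large $r$, and write $f=\Pi_rf+f^\perp$. The SDP value divided by $n$ is the sum of three terms. The term quadratic in $\Pi_rf$ tends to $Q(m^{(r)})$. Since $A\Pi_rf$ is a function of $\tau_{r+1}$, the cross term satisfies
\[\tfrac2n\<f^\perp,A\Pi_rf\>=\tfrac2n\<(\Pi_{r+1}-\Pi_r)f,A\Pi_rf\>\le2\sqrt{d^2+d}\,\|m_o^{(r+1)}-m_o^{(r)}\|+o(1).\]
The last term satisfies
\[\tfrac1n\<f^\perp,Af^\perp\>\le\tfrac1n\sum_v\nu_v\big(1-|(\Pi_rf)_v|^2\big)+\Exc_r(g;G_n).\]
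Letting $n\to\infty$ and then $r\to\infty$ gives $s^*\le Q(m)+\E\,\nu_o^g(1-|m_o|^2)$. By dominated convergence this holds for every $g\in\cG_\infty$. Now \eqref{eq:supx} and Lemma \ref{lem:minimax} give $s^*\le\sup_x\Psi(m,x)\le s$.
\end{proof}

To prove Theorem \ref{thm:exc}, fix $\eps>0$ and $\Delta<\infty$. Let $\chi$ be the diagonal projection onto the vertices of degree at most $\Delta$, and put
\[H=\eps\Id+\chi(\diag(\nu)-A)\chi .\]
There is $M=M(g,\eps,\Delta)$ such that $\|H\|\le M$ on every graph. On every tree, $H\succeq\eps\Id$.

\begin{lemma}\label{lem:entropy}
On $G_n$, let $\mu_r=\frac1n\min\{\<f,Hf\>:f\in[-1,1]^n,\ \Pi_rf=0\}$. Then $\lim_r\liminf_n\E\mu_r=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
Let $|f_v|\le2$ and $\Pi_rf=0$. Then
\[\<f,(A-\diag(\nu))f\>\le-\<f,Hf\>+4\eps n+8\sum_{v:\,\deg v>\Delta}\deg v .\]
Put $h_v=\<f_v,\gamma\>$ for a standard Gaussian vector $\gamma$. Obtain $h'$ by truncating the entries of $h$ to $[-L,L]$ and applying $\Id-\Pi_r$. Then $h'\in[-2L,2L]^n$, $|h'|\le|h|$, and $\E_\gamma|h-h'|^2\le\theta_L^2n$, where $\theta_L\to0$ as $L\to\infty$. Hence
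\[\<f,Hf\>=\E_\gamma\<h,Hh\>\ge(4L^2\mu_r-4M\theta_L)\,n .\]
Take expectations. Let $n$, $r$ and $L$ tend to infinity in this order, and then let $\Delta\to\infty$ and $\eps\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:entropy}}

Here $C$ may depend on $d$ and $M$. We add a small multiple of the minimizer to a Gaussian field with covariance close to $H^{-1}$. This does not change the entropy of the field given the graph, and we bound that entropy by counting.

\medskip\noindent\emph{Step 1: two identities on the tree.}
For a positive definite operator $\Sigma$, let $\Sigma_{[vw]}$ be its $2\times2$ block on the edge $\{v,w\}$. Define a symmetric operator $\mathcal H(\Sigma)$ and a number $\mathcal L(\Sigma)$ by
\begin{align*}
\<y,\mathcal H(\Sigma)y\>&=\sum_v\frac{y_v^2}{\Sigma_{vv}}+\sum_{\{v,w\}}\Big[(y_v,y_w)\Sigma_{[vw]}^{-1}(y_v,y_w)^{\sf T}-\frac{y_v^2}{\Sigma_{vv}}-\frac{y_w^2}{\Sigma_{ww}}\Big],\\
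\mathcal L(\Sigma)&=\E\log\Sigma_{oo}+\frac d2\,\Ee\log\frac{\det\Sigma_{[ij]}}{\Sigma_{ii}\Sigma_{jj}} .
\end{align*}
We use the standard identities
\begin{equation}\label{eq:bethe}
\mathcal H(H^{-1})=H,\qquad\mathcal L(H^{-1})=\E(\log H^{-1})_{oo}.
\end{equation}
For the first, let $\Sigma=H^{-1}$. Let $\zeta_{vw}$ be the $(v,v)$ entry of the inverse of the restriction of $H$ to $v$'s side of the edge. Schur complements give
\[\Sigma_{[vw]}^{-1}=\begin{pmatrix}1/\zeta_{vw}&H_{vw}\\H_{vw}&1/\zeta_{wv}\end{pmatrix},\qquad\frac1{\Sigma_{vv}}=\frac1{\zeta_{vw}}-H_{vw}^2\zeta_{wv}=H_{vv}-\sum_{w'\sim v}H_{vw'}^2\zeta_{w'v},\]
and the identity follows. For the second, let $\Sigma_z=(H+z)^{-1}$ for $z\ge0$. By \eqref{eq:mtp} and the first identity,
\[\partial_z\mathcal L(\Sigma_z)=\E\big(\mathcal H(\Sigma_z)\,\partial_z\Sigma_z\big)_{oo}=-\E(\Sigma_z)_{oo}=\partial_z\E(\log\Sigma_z)_{oo}.\]
Both $\mathcal L(\Sigma_z)$ and $\E(\log\Sigma_z)_{oo}$ are $-\log z+o(1)$ as $z\to\infty$, so they are equal.

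\medskip\noindent\emph{Step 2: finite approximations.}
Fix $t\in(0,1)$. Choose a polynomial $p$ that is positive on $[-M,M]$ and close to $1/x$ on $[\eps,M]$. By \eqref{eq:bethe} we can arrange that $\Sigma=p(H)$ satisfies, on trees,
\begin{equation}\label{eq:poly}
\Sigma_{vv}\ge\frac1{2M},\qquad\|\mathcal H(\Sigma)-H\|\le t^2,\qquad|\mathcal L(\Sigma)-\E(\log\Sigma)_{oo}|\le t^4 .
\end{equation}
(An edge with an endpoint of degree above $\Delta$ has $\Sigma_{vw}=0$ and contributes nothing.) Choose $R$ so that, on trees, $\Sigma_{vv}$ is determined by $\tau_R(v)$ and $\Sigma_{[vw]}$ by $\tau_R(v),\tau_R(w)$. Call $c=\{\tau_R(v),\tau_R(w)\}$ the \emph{class} of the edge. Let $\varphi_v$ be the centered Gaussian density with the variance prescribed by $\tau_R(v)$. Let $K_c$ be the density of the bivariate Gaussian law prescribed by $c$, relative to the product of its marginals. If $(Z,Z')$ has the product law, then
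\begin{equation}\label{eq:shift}
\E K_c(Z+y,Z'+y')=\exp(\varrho_c\,yy'),\qquad\varrho_c=\frac{\Sigma_{vw}}{\Sigma_{vv}\Sigma_{ww}},\quad|\varrho_c|\le2M .
\end{equation}

Let $f=f(G_n)$ attain $\mu_{R+1}$. Given $G_n$, let $Z$ be centered Gaussian with covariance $p(H)$, and let $Y=Z+tf$. The terms $\E[\log K_c(Y_v,Y_w)|G_n]$ are bounded uniformly over the edges. So there is a finite set $\mathcal C$ of classes such that the edges of all other classes contribute at most $t^4n$, in expected absolute value, to their sum.

For $c\in\mathcal C$ choose a positive step function $\tilde K_c$, constant on the cells of a finite grid, close to $K_c$ on a large square and equal to $1$ outside it. Take it symmetric if the two types in $c$ agree. Uniformly over shifts $y,y'\in[-1,1]$, we can ensure that this replacement changes \eqref{eq:shift} by at most $t^4$, and likewise the mean of $\log K_c(Z+y,Z'+y')$ under the bivariate law.

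Only $o(n)$ vertices are near a short cycle, in expectation. Elsewhere the covariances of $Z$ are those prescribed by the types. The definitions of $\mathcal H$ and $\mathcal L$ and \eqref{eq:poly} therefore give
\begin{equation}\label{eq:energy}
\frac1n\E\log\Big[\prod_v\varphi_v(Y_v)\prod_{\{v,w\}}\tilde K_c(Y_v,Y_w)\Big]\ge-\frac{\log(2\pi e)+\mathcal L(\Sigma)}2-\frac{t^2}2\E\mu_{R+1}-Ct^4-o(1).
\end{equation}
Here and below the product is over edges whose class $c$ lies in $\mathcal C$. By local convergence of the spectral measure of $H$, the conditional differential entropy satisfies
\begin{equation}\label{eq:ent}
\frac1nh(Y|G_n)=\frac1{2n}\E\log\det\big(2\pi e\,p(H)\big)\ge\frac{\log(2\pi e)+\mathcal L(\Sigma)}2-t^4-o(1).
\end{equation}

\medskip\noindent\emph{Step 3: counting.}
Condition on all the types $\tau_{R+1}(v)$ and on all edges with class outside $\mathcal C$. This determines the number $N_c$ of edges of each class $c\in\mathcal C$, and the number of half-edges of class $c$ at each vertex. Rematch these half-edges, class by class, joining the two types of each class. If the result is simple, it has the same types up to depth $R+1$, by induction on the depth. So the conditional law of $G_n$ is that of independent uniform matchings, conditioned on being simple. The degrees involved are bounded, so this last event has probability bounded below \cite{Jan}.

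For $y\in\R^n$, let $\bar K_c(y)$ be the mean of $\tilde K_c(y_v,y_w)$ when $v$ and $w$ carry independent uniform half-edges from the two sides of class $c$. Label each half-edge at $v$ by the grid interval containing $y_v$. A uniform matching pairs off two shuffled lists, or consecutive entries of one shuffled list if the two types agree. A shuffled list of $N$ labels from an alphabet of size $k$ is an i.i.d.\ sample from its empirical law, conditioned on an event of probability at least $(N+1)^{-k}$. Thus the conditional expectation of $\prod\tilde K_c(y_v,y_w)$ is at most $n^{O(1)}\prod_c\bar K_c(y)^{N_c}$. Consequently
\[\Xi(y)=\prod_v\varphi_v(y_v)\prod_{\{v,w\}}\tilde K_c(y_v,y_w)\prod_{c\in\mathcal C}\bar K_c(y)^{-N_c}\]
satisfies $\E\int\Xi(y)\de y\le n^{O(1)}$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E\log\Xi(Y)+h(Y|G_n)\le O(\log n).
\end{equation}

Given $G_n$, each $Z_v$ is independent of all but boundedly many $Z_w$, so \eqref{eq:shift} applies to nearly all pairs of half-edges. The average of $f$ over the half-edges on either side of a class is zero, because $\Pi_{R+1}f=0$. Hence the term of order $t^2$ in the average of $\exp(\varrho_ct^2f_vf_w)$ vanishes, and
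\[\E\sum_cN_c\log\bar K_c(Y)\le\E\sum_cN_c(\bar K_c(Y)-1)\le Ct^4n+o(n).\]
Combining this with \eqref{eq:energy}, \eqref{eq:ent} and \eqref{eq:jensen} gives $\E\mu_{R+1}\ge-Ct^2-o(1)$. Since $t$ is arbitrary and $\mu_r\le0$ is nondecreasing in $r$, the lemma follows. \qed

\section{Lower bound: Theorem \ref{thm:main}}\label{sec:lower}

We reduce the lower bound to two lemmas. The first turns a state of finite range into an algorithm. The second, which is the core of the paper, shows that little is lost by restricting the range.

\subsection{Key lemmas}

\begin{lemma}\label{lem:alg}
If $y=(m,x)$ has range $r$ and $\ell\ge r\ge1$, then
\[s_\ell(d)\ge Q(m)+\cos\Big(\frac\pi{\ell-r+3}\Big)\,2d\,\Ee\sqrt{ab}.\]
If $m=0$, a scalar algorithm achieves this bound.
\end{lemma}

\begin{lemma}\label{lem:range}
For every $r\in\{4,16,64,\dots\}$, the supremum of $\Psi$ over states of range $r$ is at least $(1-C/r^2)s$.
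\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} (lower bound)]
Since $s_\ell\ge0$, we may assume $\ell\ge8$. Let $r$ be the largest power of $4$ with $r\le\ell/2$. Every state has $2d\,\Ee\sqrt{ab}=\Psi(0,x)\le s$, so the two lemmas give $s_\ell\ge(1-C/\ell^2)s$. Local algorithms produce feasible points, so $\liminf_n\SDP(A)/n\ge\sup_\ell s_\ell\ge s$ almost surely. Together with Section \ref{sec:upper}, this proves the theorem.
\end{proof}

\subsection{Proof of Lemma \ref{lem:alg}}

Projecting $m$ onto finitely many coordinates changes $Q(m)$ arbitrarily little, so assume that $m$ is finite-dimensional. Increase $x_{vv}$ until \eqref{eq:budget} is an equality.

Attach to each vertex $v$ an auxiliary ray $v,v^1,v^2,\dots$. Give the directed edge $(v,w)$ weight $x_{vw}$ and the edge $(v,v^1)$ weight $x_{vv}$. From $v$, start a non-backtracking walk of total mass $1-|m_v|^2$. It chooses among the allowed edges in proportion to their weights, and enters the ray if they all vanish. Once on a ray, it continues along it. Let $p_v(w)$ be the mass of walks that visit $w$.

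Let $\zeta_v,\zeta_{v^1},\zeta_{v^2},\dots$ be the normalized Hermite polynomials of $z_v$ of degrees $1,2,3,\dots$. These variables are centered and orthonormal. With $L=\ell-r+1$, set $F_v=(m_v,\xi_v)$, where
\[\xi_v=\sum_{k=0}^L\phi_k\sum_{w:\,\dist(v,w)=k}\sqrt{p_v(w)}\,\zeta_w,\qquad\phi_k=\sqrt{\frac2{L+2}}\,\sin\frac{\pi(k+1)}{L+2}.\]
If $\Ball_\ell(v)$ is not a tree, set $F_v=(0,z_v)$. The weights used belong to vertices within distance $L-1$ of $v$, so $F$ has radius $\ell$. Since $\sum_k\phi_k^2=1$, we have $\E_z|F_v|^2=1$.

Suppose $b>0$, and consider the vertices $w$ on $j$'s side of $\{i,j\}$ at distance $k$ from $j$. For $k\ge1$ they satisfy $p_i(w)=a\,p_j(w)/b$ and $\sum_wp_j(w)=b$. So $\sum_w\sqrt{p_i(w)p_j(w)}=\sqrt{ab}$. If $k=0$ or $b=0$, this sum is at least $\sqrt{ab}$. The other side of the edge is symmetric, and $\sum_{k<L}\phi_k\phi_{k+1}=\cos(\pi/(L+2))$. The lemma now follows from \eqref{eq:Q}. \qed

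\subsection{Proof of Lemma \ref{lem:range}}

We will make each vertex forget the distant part of the tree by resampling it gradually. The variance that $m$ loses in this way is transferred to $x$. Adjacent vertices forget at slightly different rates, and the mismatch is costly where $b$ is small, since $\sqrt{ab}$ is not smooth there. To prevent this we mix in a small amount of a state of shorter range, obtained recursively. The next lemma contains what we need. Quantities attached to $\tilde y$ and $y'$ carry a tilde and a prime.

\begin{lemma}\label{lem:resample}
For every $r\in\{1,2,4,\dots\}$ there is a map $y\mapsto\tilde y=\mathcal S_ry$ from states to states of range $4r$ with the following properties.
\begin{enumerate}
\item[(a)] $\Ee[gb/(\tilde b+\eta)]\le\Ee g$ for all $g\in\cG_r$ and $\eta>0$.
\item[(b)] $\Psi_r(\tilde y)\ge\Psi_r(y)-Cs/r^2$.
\item[(c)] Let $g\in\cG_r$, let $\sigma$ be the supremum of $\Lambda_g$ over all states, let $0<\delta<1/2$, and let $y'$ have range $r$. Then, with $C_\delta$ depending only on $\delta$,
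\[\Psi\big((1-\delta)\tilde y\oplus\delta y'\big)\ge\Psi_{4r}(y)-2\delta\big(\sigma-\Psi(y')\big)-\frac{C_\delta}{r^2}\Big(\sigma+d\,\Ee\frac{g\tilde b}{b'+r^{-2}}\Big).\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:range}]
We prove the following by induction on $r\in\{4,16,\dots\}$, for a universal constant $M$. For every state $y$ there is a state $y'$ of range $r$ such that
\begin{align}
\sigma_r-\Psi(y')&\le2\big(\sigma_r-\Psi_r(y)\big)+Ms/r^2,\label{eq:ind1}\\
\Ee[gb/(b'+\eta)]&\le2\,\Ee g\qquad\text{for all }g\in\cG_{r/4},\ \eta>0.\label{eq:ind2}
\end{align}
Applying \eqref{eq:ind1} to near-maximizers of $\Psi_r$ proves the lemma. It also shows that
\begin{equation}\label{eq:dualgap}
\sigma_r\le s+Ms/r^2 .
\end{equation}

For $r=4$ and $r=16$, let $y'$ be $\mathcal S_{r/4}y$ with its vector part replaced by $0$. Then $\Psi(y')\ge0$. So \eqref{eq:ind1} holds for $M\ge1024$ by \eqref{eq:crude}, and \eqref{eq:ind2} holds by (a).

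Assume the claim for $r/4$ and $r$. Given $y$, put $\eps=\sigma_{4r}-\Psi_{4r}(y)\ge0$ and $\tilde y=\mathcal S_ry$. Let $y'$ be the state of range $r$ that the claim provides for $\tilde y$. We show that
\[y''=(1-\delta)\tilde y\oplus\delta y',\qquad\delta=1/2000,\]
satisfies the claim at range $4r$. Condition \eqref{eq:ind2} follows from (a), since $b''\ge\tilde b/2$.

By (b), the inequality $\Psi_r\ge\Psi_{4r}$ and \eqref{eq:dualgap}, we have $\sigma_r-\Psi_r(\tilde y)\le\eps+(M+C)s/r^2$. Hence
\[\sigma_r-\Psi(y')\le2\eps+(3M+C)s/r^2 .\]
By Lemma \ref{lem:minimax}, choose $g\in\cG_{r/4}$ with $\sigma=\sup\Lambda_g\le\sigma_{r/4}+s/r^2\le5s$. Then \eqref{eq:dualgap} at $r/4$ gives
\[\sigma-\Psi(y')\le2\eps+(19M+C)s/r^2 .\]
The state with $x_{vv}=1$ shows that $d\,\Ee g\le\sigma$. So \eqref{eq:ind2}, for the pair $\tilde y,y'$, bounds the last bracket in (c) by $3\sigma\le15s$. Therefore
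\[\sigma_{4r}-\Psi(y'')\le(1+4\delta)\eps+(38\delta M+C)s/r^2,\]
with $C$ independent of $M$. As $38\delta<1/32$, this is at most $2\eps+Ms/(4r)^2$ once $M\ge32C$.
\end{proof}

\subsection{The resampling map}

Code the tree by i.i.d.\ Poisson$(d)$ offspring numbers, indexed by the vertices of the Ulam--Harris tree. A \emph{source} is a pair $(w,k)$. Its \emph{block} is the set of descendants of $w$ at distance at least $k$ from $w$. Let $E_{w,k}$ integrate out the coordinates in this block, and let
\[\Gamma_{w,k}(m)=|m-E_{w,k}m|^2+E_{w,k}|m-E_{w,k}m|^2 .\]
This is the mean squared change of $m$ when the block is resampled. For $p=0,1,2,\dots$ put
\[L_p=\max(2^{-p}r,1),\qquad k_p=3r-2L_p,\qquad\gamma_p=4/L_p^2 .\]
We call the time interval $[p,p+1)$ \emph{stage $p$}. During it, each source $(w,k)$ with $w\ne o$ and $k_p\le k<k_p+L_p$ is \emph{active}, and resamples its block at rate $\gamma_p$.

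For $t\le t'\le\infty$, let $W_{t,t'}$ be the transition operator. It integrates out all blocks whose clocks ring in $[t,t']$, and averages over the clocks. In terms of the tree, it prunes some branches and regrows them, so it preserves invariance under isomorphisms. All these operators commute. Since $k_p=3r-2$ for large $p$, $W_{t,\infty}$ produces functions of $\Ball_{3r-1}(o)$.

Let $m(t)=W_{0,t}m$, and let $\Gamma_t=\sum\gamma_p\Gamma_{w,k}$, summed over the sources active at time $t$. Then
\begin{equation}\label{eq:carre}
W_{t,t'}|m(t)|^2-|m(t')|^2=\int_t^{t'}W_{\tau,t'}\Gamma_\tau(m(\tau))\de\tau .
\end{equation}
If $m$ depends on finitely many coordinates, only finitely many sources matter, and this follows by differentiating $W_{\tau,t'}|m(\tau)|^2$ in $\tau$. The general case follows by approximation in $L^2$.

For $v\sim o$, let $\Gamma_t^{\to v}$ be the part of $\Gamma_t$ that comes from sources at $v$ or its descendants. Define $\tilde y=\mathcal S_ry$ by
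\[\tilde m_o=W_{0,\infty}m_o,\qquad\tilde x_{oo}=W_{0,\infty}x_{oo},\qquad\tilde x_{ov}=W_{0,\infty}x_{ov}+\int_0^\infty W_{t,\infty}\Gamma_t^{\to v}(m_o(t))\de t .\]
By \eqref{eq:carre}, $\tilde y$ satisfies \eqref{eq:budget}. It has range $4r$.

\medskip\noindent\emph{The view from an edge.}
Under $\Ee$ the coordinates are indexed by two Ulam--Harris trees $I$ and $J$, rooted at $i$ and $j$. The process of vertex $i$ uses the sources at all $w\ne i$, and that of $j$ uses those at all $w\ne j$. We add a third process, denoted $\star$, which omits both $w=i$ and $w=j$. None of the three touches a coordinate of generation less than $r$.

For $v\in\{i,j,\star\}$, let $W^v$ be the transition operators of process $v$. Let $\Gamma^v_t$ be the sum of $\gamma_p\Gamma_{w,k}$ over its active sources \emph{with $w\in J$}. For a vector-valued function $m$ and a function $c\ge0$, put
\[\sA_v(m,c)=W^v_{0,\infty}c+\int_0^\infty W^v_{t,\infty}\Gamma^v_t(W^v_{0,t}m)\de t .\]
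Then
\[\tilde a=\sA_i(m_i,a),\qquad\tilde b=\sA_j(m_j,b).\]
Pointwise, $\sA_v(m,h^2)^{1/2}$ is a seminorm in $(m,h)$. It is homogeneous with respect to $\cF_r$-measurable scalars.

Condition on the coordinates of generation less than $r$, and let $m=\sum_Sm_S$ be the Hoeffding decomposition over finite sets $S$ of the other coordinates. A source \emph{hits} $S$ if its block meets $S$. Let $\mu_v^I(t)$ and $\mu_v^J(t)$ be the total rates of the active sources of process $v$ in $I$ and in $J$ that hit $S$, and let $\mu_v=\mu_v^I+\mu_v^J$. We suppress $S$ from this notation. The operator $W^v_{0,t}$ multiplies $m_S$ by $\lambda_v(t)=\exp(-\int_0^t\mu_v)$. Define $\alpha_v,\beta_v\ge0$ by
\[\alpha_v^2=\int_0^\infty2\mu_v^J\lambda_v^2\de t,\qquad\beta_v^2=\int_0^\infty2\mu_v^I\lambda_v^2\de t .\]
Then $U_v=(\lambda_v(\infty),\alpha_v,\beta_v)$ is a unit vector, and
\begin{equation}\label{eq:meanA}
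P_r\sA_v(m,c)=P_rc+\sum_S\alpha_v^2\,P_r|m_S|^2 .
\end{equation}

The schedule was chosen for the following property.
\begin{itemize}
\item[$(*)$] Suppose that in stage $p$ exactly $N\ge1$ active sources at $w$ hit $S$. Then the active sources at $w$ and its descendants hit $S$ at total rate at least $\gamma_pN(N+1)/2$ in stage $p$, and at least $2$ in every earlier stage.
\end{itemize}
Indeed, $S$ contains a vertex at distance $h\ge k_p+N-1$ below $w$. For each active $k\le h$, there are $h-k+1$ sources $(w',k)$ on the path to that vertex that hit $S$. This gives the first bound. For $p'<p$ we have $k_p\ge k_{p'}+L_{p'}-1$, so the first bound applies in stage $p'$ with $N=L_{p'}$.

\begin{lemma}\label{lem:mult}
For every $S$ and $v\in\{i,j\}$,
\[|U_v-U_\star|\le C/r,\qquad\int_0^\infty\mu_\star(\lambda_\star-\lambda_v)^2\de t\le C/r^2 .\]
\end{lemma}
\begin{proof}
By symmetry take $v=i$. Let $\rho=\mu_i-\mu_\star=\mu_i^J-\mu_\star^J$. If $\rho>0$ in stage $p$, then $(*)$ gives
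\[\rho\le4\cdot2^p/r,\qquad\rho^2\le2\gamma_p\mu_i^J,\qquad\lambda_i\le e^{-2p}.\]
Thus $\int\rho\lambda_i\le C/r$. The difference $D=\lambda_\star-\lambda_i\ge0$ solves $D'=-\mu_\star D+\rho\lambda_i$. So $D\le C/r$ and $\int\mu_\star D^2\le\int\rho\lambda_iD\le C/r^2$. Also
\[\int_0^\infty\Big(\sqrt{\mu_i^J}-\sqrt{\mu_\star^J}\Big)^2\lambda_i^2\de t\le\sum_p2\gamma_pe^{-4p}\le C/r^2 .\]
The bounds on $\alpha_i-\alpha_\star$ and $\beta_i-\beta_\star$ now follow from the triangle inequality in $L^2({\rm d}t)$.
\end{proof}

\begin{lemma}\label{lem:hellinger}
Let $|m|\le1$ and $0\le c\le1$, and write $\sA_v=\sA_v(m,c)$. For every $\cF_r$-measurable $f\ge0$,
\[P_r\Big(\sqrt{\sA_i+f}-\sqrt{\sA_j+f}\Big)^2\le\frac C{r^2}\Big(1+\frac{P_r\sA_j}{f+r^{-2}}\Big).\]
\end{lemma}
\begin{proof}
All means and norms in this proof are conditional on $\cF_r$. Adding $r^{-2}$ to $f$ changes the difference of square roots by at most $1/r$, so we may assume $f\ge r^{-2}$. By \eqref{eq:meanA} and Lemma \ref{lem:mult}, $P_r\sA_i\le2P_r\sA_j+C/r^2$. It therefore suffices to prove, for $v\in\{i,j\}$ and $B=P_r\sA_v$, that
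\begin{equation}\label{eq:goal}
\big\|\sqrt{\sA_v+f}-\sqrt{\sA_\star+f}\big\|\le\frac Cr\big(1+\sqrt{B/f}\big).
\end{equation}

Let $m(t)=W^v_{0,t}m$, and put
\[\sA'=W^\star_{0,\infty}c+\int_0^\infty W^\star_{t,\infty}\Gamma_t^\star(m(t))\de t\ge0 .\]
The pointwise triangle inequality and Lemma \ref{lem:mult} give
\[\big\|\sqrt{\sA'+f}-\sqrt{\sA_\star+f}\big\|^2\le\sum_S\|m_S\|^2\int_0^\infty2\mu_\star^J(\lambda_\star-\lambda_v)^2\de t\le C/r^2 .\]
So \eqref{eq:goal} will follow from $\|\sA_v-\sA'\|\le C\sqrt B/r$.

Let $w$ be the endpoint of the edge other than $v$. Process $v$ differs from $\star$ by the bounded generator $K_t=\gamma_p\sum_k(\Id-E_{w,k})$, summed over the active $k$. Let $c(t)$ be defined like $\sA_v$, with time horizon $t$ in place of $\infty$. Duhamel's formula on a finite horizon, followed by a limit in $L^1$, gives
\begin{equation}\label{eq:duhamel}
\sA_v-\sA'=\int_0^\infty W^\star_{t,\infty}\big[\Gamma'_t-K_tc(t)\big]\de t .
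\end{equation}
Here $\Gamma'_t=\gamma_p\sum_k\Gamma_{j,k}(m(t))$ if $v=i$, and $\Gamma_t'=0$ if $v=j$.

Let $V_p=\int_p^{p+1}W^v_{t,p+1}\Gamma_t^v(m(t))\de t$ be the mass transferred in stage $p$, and let $B_p$ be its mean. By \eqref{eq:carre}, $0\le V_p\le1$, so $\|V_p\|^2\le B_p$. If $\mu_v^J>0$ in stage $p\ge1$, then $\mu_v^J\ge2$ on $[0,p)$ by $(*)$. In that case
\[\int_p^{p+1}2\mu_v^J\lambda_v^2\le\lambda_v(p)^2\le e^{-4(p-1)}\lambda_v(1)^2\le e^{-4(p-1)}\int_0^12\mu_v^J\lambda_v^2 .\]
Multiplying by $\|m_S\|^2$ and summing over $S$ gives
\begin{equation}\label{eq:Bp}
B_p\le Ce^{-4p}B .
\end{equation}

We bound the two terms of \eqref{eq:duhamel} in stage $p$. For the first, let $v=i$. Since $\Gamma_{j,k}(m(t))\le4$, expanding the square gives
\[(\Gamma_t')^2\le8\gamma_p^2\sum_k(k-k_p+1)\,\Gamma_{j,k}(m(t)).\]
Let $N_S$ be the number of active sources at $j$ that hit $S$. Taking means and using $(*)$,
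\[\|\Gamma'_t\|^2\le16\gamma_p^2\sum_S\frac{N_S(N_S+1)}2\lambda_i^2\|m_S\|^2\le16\gamma_p\sum_S\mu_i^J\lambda_i^2\|m_S\|^2 .\]
Hence $\int_p^{p+1}\|\Gamma'_t\|\de t\le\sqrt{8\gamma_pB_p}\le C2^pe^{-2p}\sqrt B/r$.

For the second term, let $R=\Id-E_{w,k_p}$. The blocks at $w$ are nested, so $\|K_tc(t)\|\le(4/L_p)\|Rc(t)\|$. We have
\[c(t)=W^v_{0,t}c+\sum_{q<p}W^v_{q+1,t}V_q+V,\]
where the contribution $V$ of $[p,t]$ lies in $[0,1]$ and has mean at most $B_p$. By $(*)$, $\|RW^v_{q,t}\|\le e^{-2(p-q)}$ for integers $q\le p$. Together with $\|c\|^2\le B$ and \eqref{eq:Bp}, this gives
\[\|K_tc(t)\|\le C(p+1)2^pe^{-2p}\sqrt B/r .\]
Both bounds are summable in $p$, which completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:resample}}

\emph{Part (a).} We have $\tilde b\ge W^j_{0,\infty}b$. The operator $W^j_{0,\infty}$ is an average of conditional expectations $E$ that fix $g$. Each of them satisfies $\Ee[gb/(Eb+\eta)]\le\Ee g$. Part (a) follows from the convexity of $1/x$.

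\medskip\noindent\emph{Part (b).} Fix $g\in\cG_r$, and put $\xi=m_i/\sqrt g$ and $\xi'=\sqrt g\,m_j$. Norms are now taken under $\Ee$. Since $\E\tilde m_o=\E m_o$, \eqref{eq:meanA} gives
\[\Lambda_g(\tilde y)-\Lambda_g(y)=d\sum_S\Big[\big(\lambda_i(\infty)\lambda_j(\infty)-1\big)\Ee\<\xi_S,\xi_S'\>+\alpha_i^2\|\xi_S\|^2+\alpha_j^2\|\xi_S'\|^2\Big].\]
As $U_i$ and $U_j$ are unit vectors,
\[1-\lambda_i(\infty)\lambda_j(\infty)=\alpha_i\alpha_j+\beta_i\beta_j+\tfrac12|U_i-U_j|^2 .\]
The product $\<\xi_S,\xi'_S\>=\<(m_i)_S,(m_j)_S\>$ does not involve $g$. So, by exchanging $i$ and $j$, the terms with $\beta_i\beta_j$ have the same sum as those with $\alpha_i\alpha_j$. Put
\[\cD=d\sum_S\|\alpha_i\xi_S-\alpha_j\xi_S'\|^2 .\]
Lemma \ref{lem:mult} then gives
\[\Lambda_g(\tilde y)-\Lambda_g(y)\ge\cD-\frac C{r^2}\,d\sum_{S\ne\emptyset}\|(m_i)_S\|\,\|(m_j)_S\| .\]

The last sum is at most $1$. We claim that it is also at most $2/\sqrt d$. Consider the sets $S$ whose largest generation $h$ is attained in $J$. For a given $h$, their components $(m_i)_S$ add up to $D_{ij}^{h+2}$, as defined in \eqref{eq:D} with $f=m$. By \eqref{eq:mtp} and \eqref{eq:bessel}, the sum of $\|(m_i)_S\|^2$ over all these sets is at most $1/d$. The other sets are handled in the same way with $m_j$, and the claim follows from Cauchy--Schwarz. With \eqref{eq:crude} we obtain
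\begin{equation}\label{eq:linear}
\Lambda_g(\tilde y)\ge\Lambda_g(y)+\cD-Cs/r^2 .
\end{equation}
Dropping $\cD$ and taking the infimum over $g$ proves (b).

\medskip\noindent\emph{Part (c).} Define
\[H(a,b)=d\,\Ee\big(\sqrt{a/g}-\sqrt{gb}\big)^2 .\]
This is convex in $(a,b)$. For any state, $H(a,b)=\Lambda_g-\Psi$ and $H(P_{4r}a,P_{4r}b)=\Lambda_g-\Psi_{4r}$. Recall that $\sigma\ge s$ and $\sigma\ge d\,\Ee g$.

First suppose that $j$ uses the process of $i$, and set $\hat b=\sA_i(m_j,b)$. Since $W^i_{0,\infty}=W^i_{0,\infty}P_{4r}$, the seminorm property gives
\[\Big(\sqrt{\tilde a/g}-\sqrt{g\hat b}\Big)^2\le\sA_i\Big(\xi-\xi',\ \big(\sqrt{P_{4r}a/g}-\sqrt{gP_{4r}b}\big)^2\Big).\]
Taking means,
\[H(\tilde a,\hat b)\le\Lambda_g(y)-\Psi_{4r}(y)+\hat\cD,\qquad\hat\cD=d\sum_S\alpha_i^2\|\xi_S-\xi_S'\|^2 .\]
By Lemma \ref{lem:mult}, $\hat\cD^{1/2}\le\cD^{1/2}+C\sqrt\sigma/r$.

Let $y''=(1-\delta)\tilde y\oplus\delta y'$ and $\hat b''=(1-\delta)\hat b+\delta b'$. By convexity, $H(a'',\hat b'')^{1/2}\le\sqrt Z+C\sqrt\sigma/r$, where
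\[Z=(1-\delta)\big(\Lambda_g(y)-\Psi_{4r}(y)+\cD\big)+\delta\big(\Lambda_g(y')-\Psi(y')\big).\]
To pass from $\hat b''$ to $b''$, apply Lemma \ref{lem:hellinger} with the $\cF_r$-measurable function $f=\delta b'/(1-\delta)$. This gives
\[d\,\Ee\,g\big(\sqrt{b''}-\sqrt{\hat b''}\big)^2\le C_\delta\Theta,\qquad\Theta=\frac1{r^2}\Big(\sigma+d\,\Ee\frac{g\tilde b}{b'+r^{-2}}\Big).\]
By the triangle inequality, $H(a'',b'')\le(\sqrt Z+C_\delta\sqrt\Theta)^2\le(1+\delta)Z+C_\delta\Theta$. Finally, we use $\sigma-\Lambda_g(y'')\ge0$ and then \eqref{eq:linear}:
\begin{align*}
\sigma-\Psi(y'')&=\sigma-\Lambda_g(y'')+H(a'',b'')\\
&\le(1+\delta)\big[\sigma-\Lambda_g(y'')+Z\big]+C_\delta\Theta\\
&\le(1+\delta)\big[(1-\delta)(\sigma-\Psi_{4r}(y))+\delta(\sigma-\Psi(y'))\big]+C_\delta\Theta .
\end{align*}
Both differences in the last line are nonnegative, so (c) follows. \qed

\section{Large degree: Theorems \ref{thm:sharp} and \ref{thm:value}}

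Throughout this section $d$ is large.

\subsection{Key lemmas}

\begin{lemma}\label{lem:u}
On every locally finite tree, \eqref{eq:u} has a unique positive solution. Put $x_{vw}=u_v^2\psi(u_v,u_w)$. For $t\ge1$, the ball $\Ball_t(v)$ determines $\log u_v$ and $\log x_{vw}$ up to an error $(C/d)^t$. We have $\sum_{w\sim v}x_{vw}\le1$. If $\deg v\ge d/2$, then equality holds and $u_v=(1+O(1/d))(\deg v)^{-1/2}$.
\end{lemma}
\begin{proof}
On $(0,2/\sqrt d]^2$, the function $\log\psi$ is $O(1/d)$ and is $O(1/d)$-Lipschitz in $(\log u,\log u')$. Use the metric $\sup_v|\log u_v-\log u'_v|$. In this metric the right side of \eqref{eq:u} is a contraction with factor $O(1/d)$, and its image has diameter $O(1/d)$. This gives existence and uniqueness. The dependence on $\Ball_t(v)$ follows by induction on $t$. The other claims are read off from \eqref{eq:u}.
\end{proof}

Write $S_{vw}=S(u_v,u_w)$ and $g_{vw}=2u_v/(1+S_{vw})$. Direct computation gives
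\begin{equation}\label{eq:identities}
\frac1{g_{vw}}-g_{wv}=\frac1{u_v},\qquad x_{vw}=g_{vw}^2(1-x_{wv}),\qquad g_{vw}(1-x_{wv})+g_{wv}(1-x_{vw})=\frac{u_v+u_w}{S_{vw}} .
\end{equation}

\begin{lemma}\label{lem:barrier}
For every $\eta\in(0,1/2)$ there are $c,d_0>0$ such that, for all $d\ge d_0$ and $\ell\ge1$,
\[s_\ell(d)\le\Phi(d)-(1-2\eta)\,2\sqrt d\,\kappa_\ell+e^{-cd}.\]
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:sharp} and \ref{thm:value}]
By \eqref{eq:identities}, $\Phi=2d\,\Ee\sqrt{x_{ij}(1-x_{ji})}$. By Lemma \ref{lem:u}, $\Phi=(1+o(1))2\sqrt d$. Replace $x_{vw}$ by its infimum over all trees with the same ball $\Ball_t(v)$, take $m=0$, and put the remaining mass in $x_{vv}$. This is a state of range $t$. By Lemmas \ref{lem:alg} and \ref{lem:u}, for $\ell\ge t$ there is a scalar algorithm of radius $\ell$ with
\begin{equation}\label{eq:scalar}
\cE(F)\ge\cos\Big(\frac\pi{\ell-t+3}\Big)\,e^{-(C/d)^t}\,\Phi .
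\end{equation}
Letting $\ell$ and then $t$ tend to infinity shows that scalar algorithms approach $\Phi$, so $s\ge\Phi$. Theorem \ref{thm:main} and Lemma \ref{lem:barrier} give $s=\lim_\ell s_\ell\le\Phi+e^{-cd}$. This proves Theorem \ref{thm:value}.

Now take $c$ from Lemma \ref{lem:barrier} and let $\ell\le e^{cd/4}$. Then $e^{-cd}=o(\kappa_\ell)$ as $d\to\infty$, uniformly in $\ell$. Lemma \ref{lem:barrier} gives $1-s_\ell/s\ge(1-2\eta-o(1))\kappa_\ell$. For the reverse bound use \eqref{eq:scalar}, with $t=1$ if $\ell\le d^{1/4}$ and $t=\lceil\sqrt\ell\,\rceil$ otherwise. In both cases $(C/d)^t=o(\kappa_\ell)$ and $\kappa_{\ell-t+1}=(1+o(1))\kappa_\ell$. So $1-\cE(F)/s\le(1+o(1))\kappa_\ell$. Adjusting $\eta$ and $c$ gives Theorem \ref{thm:sharp}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:barrier}}

Let $f$ be the output of a radius-$\ell$ algorithm, and let $f^0,\dots,f^\ell$ be its increments from Section \ref{sec:notation}. Then $\sum_k\|f_o^k\|^2=1$. We use a separate dual witness for each increment.

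\medskip\noindent\emph{Step 1: a bound for general weights.}
Let $g^{(k)}\in\cG_{k-3}$ with $g^{(k)}\le1$ for $1\le k\le\ell$, and let $g^{(\ell+1)}=0$. In particular $g^{(k)}$ is constant for $k\le3$. Define
\[\nu^{(0)}=dg^{(1)},\qquad\nu^{(1)}_v=\frac1{g^{(1)}}+1+g^{(2)}\deg v,\qquad\nu^{(k)}_v=\max_{w\sim v}\Big\{\frac1{g^{(k)}_{vw}}+\sum_{w'\sim v,\,w'\ne w}g^{(k+1)}_{w'v}\Big\}\]
for $2\le k\le\ell$, an empty maximum being $0$. We claim that
\begin{equation}\label{eq:levels}
Q(f)\le\sum_{k=0}^\ell\E\,\nu_o^{(k)}|f_o^k|^2 .
\end{equation}

For $k\ge1$, $P_{k,k}-P_{k-1,k-1}$ is the sum of three mutually orthogonal projections. They are $J_k=P_{k-1,k}-P_{k-1,k-1}$, its mirror image, and a remainder $N_k$. By symmetry,
\[\Ee\<f_i,f_j\>=\Ee\<P_{0,0}f_i,P_{0,0}f_j\>+\sum_{k\ge1}\Ee\big[2\<J_kf_i,J_kf_j\>+\<N_kf_i,N_kf_j\>\big].\]
By \eqref{eq:D}, $(J_k+N_k)f_i=D_{ij}^{k+1}$, so the terms with $k\ge\ell$ vanish. Since $\|N_kf_i\|=\|N_kf_j\|$ and $g^{(k+1)}\le1$, the term of index $k<\ell$ is at most
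\[\Ee\big[|D_{ij}^{k+1}|^2/g_{ij}^{(k+1)}+g_{ij}^{(k+1)}|J_kf_j|^2\big].\]
For $k\ge2$ we have $J_kf_j=f_j^k-D_{ji}^k$. Multiply by $d$, apply \eqref{eq:mtp}, and collect the terms involving $f^k$ and $D^k$. In the notation of \eqref{eq:bessel}, they add up to
\[\E\sum_{v\sim o}\big[M_v/g_{ov}^{(k)}+g_{vo}^{(k+1)}(M-M_v)\big]\le\E\,\nu_o^{(k)}M=\E\,\nu_o^{(k)}|f_o^k|^2 .\]
For $k=1$ we have $J_1f_j=J_1f_j^1$, which contributes at most $g^{(2)}\E[\deg(o)|f_o^1|^2]$.

It remains to treat $P_{0,0}$. Write $P_{0,0}f_i=f_i^0+\zeta(z_i,z_j)$, where $\zeta=P_{0,0}f_i^1$. Given $z_o$, the variable $f_o^1$ is centered, and the compound Poisson sum $\sum_{v\sim o}\zeta(z_o,z_v)$ has variance $d\,\E[|\zeta|^2|z_o]$. Hence
\[d\|\zeta\|^2=\E\Big\<f_o^1,\sum_{v\sim o}\zeta(z_o,z_v)\Big\>\le\sqrt d\,\|\zeta\|\,\|f_o^1\| .\]
Since $\Ee\<f_i^0,f_j^0\>=|\E f_o|^2$, it follows that
\begin{align*}
d\,\Ee\<P_{0,0}f_i,P_{0,0}f_j\>-d|\E f_o|^2&\le2\sqrt d\,\|f_o^0\|\|f_o^1\|+\|f_o^1\|^2\\
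&\le dg^{(1)}\|f_o^0\|^2+\big(1/g^{(1)}+1\big)\|f_o^1\|^2 .
\end{align*}
This proves \eqref{eq:levels}.

\medskip\noindent\emph{Step 2: choice of weights.}
Fix a small $\delta>0$ and let $d\ge d_0(\delta)$. From here on $c$ may depend on $\delta$. Call $v$ \emph{typical} if $|\deg v-d|\le\delta d$, and \emph{good} if $v$ and all its neighbors are typical. The root is good with probability at least $1-e^{-cd}$. Put
\[\omega_{vw}=\frac{1-x_{vw}}{u_v^2},\qquad\nu_v=\frac1{u_v}+\sum_{w\sim v}g_{wv}.\]
By \eqref{eq:identities}, $g_{wv}^2\omega_{wv}=x_{vw}/u_v^2$. At a good vertex $\sum_wx_{vw}=1$. So there, for each $w\sim v$,
\begin{equation}\label{eq:good}
\nu_v=\frac1{g_{vw}}+\sum_{w'\ne w}g_{w'v}=\sum_{w'}\frac{u_v+u_{w'}}{S_{vw'}},\qquad\omega_{vw}=\sum_{w'\ne w}g_{w'v}^2\omega_{w'v},
\end{equation}
where $w'$ runs over the neighbors of $v$.

On edges with an atypical endpoint, redefine $g=d^{-1/2}$ and $\omega=d$. At vertices that are not good, redefine $\nu=2\sqrt d$. Then \eqref{eq:good} still holds at good vertices, and $|\E\nu_o-\Phi|\le e^{-cd}$. By Lemma \ref{lem:u}, each of $\sqrt d\,g$, $\omega/d$ and $\nu/(2\sqrt d)$ equals $1+O(\delta)$ everywhere. Each is also determined up to an error $C\delta2^{-k}$ by the neighborhood of radius $k$, for every $k\ge0$.

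For $-1\le k\le\ell+1$ let
\[\phi_k=\Big(\sin\frac{\pi(k+1)}{\ell+2}\Big)^{1-\eta}(k+1)^{\eta/2}.\]
The weighted AM--GM inequality and $2-\sqrt{1-x}-\sqrt{1+x}\ge x^2/4$ give, for $0\le k\le\ell$,
\begin{equation}\label{eq:V}
V_k:=2-\frac{\phi_{k-1}+\phi_{k+1}}{\phi_k}\ge2(1-\eta)\kappa_\ell+\frac\eta{4(k+1)^2}.
\end{equation}
In particular $\phi$ is concave, so $\theta_k=1-\phi_{k-1}/\phi_k$ lies in $[-1,1/2]$ for $1\le k\le\ell$. Let $\Omega=(1+C\delta)\sqrt d$ be an upper bound for $g\omega$. Define $\hat g^{(\ell+1)}=0$ and
\[1/\hat g^{(k)}=1/g-\theta_k\omega/\Omega\qquad(1\le k\le\ell).\]
Then $g/2\le\hat g^{(k)}\le2g$ for $1\le k\le\ell$. Since $\theta/(1-x\theta)$ increases with $x\in[0,1]$, we have
\[\hat g^{(k+1)}\le g+\frac{g^2\omega}\Omega\Big(\frac{\phi_{k+1}}{\phi_k}-1\Big)\qquad(0\le k\le\ell).\]
(For $k=\ell$ this is just $g\omega\le\Omega$.) At a good vertex, \eqref{eq:good} now gives, for $1\le k\le\ell$,
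\[\frac1{\hat g^{(k)}_{vw}}+\sum_{w'\ne w}\hat g^{(k+1)}_{w'v}\le\nu_v-\frac{\omega_{vw}}\Omega V_k .\]

Take $g^{(k)}=P_{k-3}\hat g^{(k)}$, which is within $C\delta2^{-k}/\sqrt d$ of $\hat g^{(k)}$. At good vertices we obtain
\begin{equation}\label{eq:nuk}
\nu_v^{(k)}\le\nu_v-\sqrt d\,\big[(1-C\delta)V_k-C\delta2^{-k}\big]\qquad(0\le k\le\ell).
\end{equation}
For $k=1$ the extra terms in $\nu^{(1)}$ are at most $2\le\delta\sqrt d$. For $k=0$ we use $\nu^{(0)}=\sqrt d\,(\phi_1/\phi_0+O(\delta))$ and $\phi_1/\phi_0=2-V_0$. At all other vertices, $\nu_v^{(k)}\le C(\sqrt d+\deg v)$.

\medskip\noindent\emph{Step 3: summation.}
Let $\bar f^k=\E[f_o|\cB_k]$. For every tree $\E_z|f_o|^2=1$, and hence $\E_z|\bar f^k|^2\le1$. By orthogonality of the increments, $\sum_k|f_o^k|^2$ has conditional mean at most $C$ given the unmarked ball $\Ball_2(o)$. So the roots that are not good contribute an error of at most $e^{-cd}$ when we insert \eqref{eq:nuk} into \eqref{eq:levels}. Moreover,
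\[\E\nu_o=\E\,\nu_o|f_o|^2=\sum_k\E\,\nu_o|f_o^k|^2+2\sum_{k\ge1}\E\big[(\nu_o-\E[\nu_o|\cB_{k-1}])\<f_o^k,\bar f^{k-1}\>\big].\]
The last sum is bounded in absolute value by
\[C\delta\sqrt d\sum_k2^{-k}\|\bar f^k\|^2\le C\delta\sqrt d\sum_k2^{-k}\|f_o^k\|^2 .\]
Altogether,
\[Q(f)\le\Phi-\sqrt d\sum_{k=0}^\ell\big[(1-C\delta)V_k-C\delta2^{-k}\big]\|f_o^k\|^2+e^{-cd}.\]
If $\delta$ is a small enough multiple of $\eta$, then by \eqref{eq:V} every bracket is at least $2(1-2\eta)\kappa_\ell$. This proves the lemma. \qed

\begin{thebibliography}{DMO$^+$19}

\bibitem[Aom91]{Aom} K.~Aomoto. Point spectrum on a quasi homogeneous tree. \emph{Pacific J. Math.} 147, 1991.

\bibitem[BBS21]{BBS} \'A.~Backhausz, C.~Bordenave and B.~Szegedy. Typicality and entropy of processes on infinite trees. arXiv:2102.02653.

\bibitem[BC15]{BCa} C.~Bordenave and P.~Caputo. Large deviations of empirical neighborhood distribution in sparse random graphs. \emph{Probab. Theory Related Fields} 163, 2015. arXiv:1308.5725.

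\bibitem[BC19]{BC} C.~Bordenave and B.~Collins. Eigenvalues of random lifts and polynomials of random permutation matrices. \emph{Ann. of Math.} 190, 2019.

\bibitem[BS19]{BS} \'A.~Backhausz and B.~Szegedy. On the almost eigenvectors of random regular graphs. \emph{Ann. Probab.} 47, 2019. arXiv:1607.04785.

\bibitem[BT19]{BT} J.~Banks and L.~Trevisan. Vector colorings of random, Ramanujan, and large-girth irregular graphs. Preprint, 2019.

\bibitem[CGHV15]{CGHV} E.~Cs\'oka, B.~Gerencs\'er, V.~Harangi and B.~Vir\'ag. Invariant Gaussian processes and independent sets on regular graphs of large girth. \emph{Random Structures Algorithms} 47, 2015.

\bibitem[DMO$^+$19]{DMOSS} Y.~Deshpande, A.~Montanari, R.~O'Donnell, T.~Schramm and S.~Sen. The threshold for SDP-refutation of random regular NAE-3SAT. \emph{SODA}, 2019. arXiv:1804.05230.

\bibitem[Fan53]{Fan} K.~Fan. Minimax theorems. \emph{Proc. Nat. Acad. Sci. USA} 39, 1953.

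\bibitem[FM17]{FM} Z.~Fan and A.~Montanari. How well do local algorithms solve semidefinite programs? \emph{STOC}, 2017. arXiv:1610.05350.

\bibitem[Fri93]{Fri} J.~Friedman. Some geometric aspects of graphs and their eigenfunctions. \emph{Duke Math. J.} 69, 1993.

\bibitem[Jan14]{Jan} S.~Janson. The probability that a random multigraph is simple, II. \emph{J. Appl. Probab.} 51A, 2014.

\bibitem[MOP19]{MOP} S.~Mohanty, R.~O'Donnell and P.~Paredes. The SDP value for random two-eigenvalue CSPs. arXiv:1906.06732.

\bibitem[MOSW21]{MOSW} A.~Musipatla, R.~O'Donnell, T.~Schramm and X.~Wu. The SDP value of random 2CSPs. arXiv:2108.01038.

\bibitem[MS16]{MS} A.~Montanari and S.~Sen. Semidefinite programs on sparse random graphs and their application to community detection. \emph{STOC}, 2016. arXiv:1504.05910.

\bibitem[SSSS22]{SSSS} F.~I.~Stamm, M.~Scholkemper, M.~Strohmaier and M.~T.~Schaub. Neighborhood structure configuration models. arXiv:2210.06843.

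\bibitem[TPM21]{TPM} J.~K.~Thompson, O.~Parekh and K.~Marwaha. An explicit vector algorithm for high-girth MaxCut. arXiv:2108.12477.

\end{thebibliography}
\end{document}
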